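\documentclass{amsart}
\usepackage{amssymb,esint,hyperref}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\1{\mathbf 1}
\newcommand\fa{\mathfrak a}
\newcommand\DD{\mathfrak D}
\newcommand\NT{\widetilde N}
\newcommand\Ar{\mathcal A}
\newcommand\HL{\mathcal M}
\newcommand\Ten{\mathcal T}
\newcommand\Sym{\mathcal S}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\Div{div}

\begin{document}

\title[The sharp range for the higher order Neumann problem]{The sharp range for the higher order Neumann problem above a Lipschitz graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Neumann problem for an elliptic system of order $2m$ with bounded, self-adjoint, $t$-independent coefficients is well posed in every Lipschitz graph domain in $\R^{n+1}$, with data in $L^p$ (in $H^p$ if $p\le1$), for $\frac{2n}{n+2}-\varepsilon<p<2+\varepsilon$. Small non-self-adjoint perturbations are allowed. We also show that neither endpoint can be improved, for any $m$ and $n$. The main tool is an embedding of the higher order system in an accretive second order system.
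\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns systems $Lu=(-1)^m\Div_m(A\nabla^mu)$ of order $2m$, acting on $\C^N$-valued functions of $(x,t)\in\R^n\times\R$. The coefficients $A=A(x)$ are bounded, measurable and independent of $t$. The domain is
\[\Omega=\{(x,t):t>\psi(x)\},\qquad \psi:\R^n\to\R\text{ Lipschitz}.\]
We assume the boundary G\r{a}rding inequality: for some $\lambda>0$ and all $\varphi\in C_0^\infty(\R^{n+1})$,
\begin{equation}\label{garding}
\re\int_{\R^n}\langle A\nabla^m\varphi,\nabla^m\varphi\rangle(x,\psi(x))\,dx\ge\lambda\int_{\R^n}|\nabla^m\varphi(x,\psi(x))|^2\,dx .
\end{equation}
It holds for every $\psi$ if $A$ is \emph{pointwise elliptic}, that is, if $\re A(x)\ge\lambda$ almost everywhere.

Write $\Tr u(x)=\nabla^{m-1}u(x,\psi(x))$. A \emph{solution to the Neumann problem} with data $g$ is a function $u\in W^{m,2}_{loc}(\Omega)$, with $\nabla^mu$ integrable on bounded subsets of $\Omega$, such that
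\begin{equation}\label{neumann}
\fa(u,\varphi):=\int_\Omega\langle A\nabla^mu,\nabla^m\varphi\rangle=\langle g,\Tr\varphi\rangle_{\R^n}\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}).
\end{equation}
We measure solutions with the averaged nontangential maximal function $\NT$ and the area integral $\Ar$, defined in Section~\ref{sec:dfn}. We denote by $H^p$ the real Hardy space on $\R^n$, so that $H^p=L^p$ for $p>1$.

Barton \cite{Bar20} proved that this problem is well posed when $\Omega=\R^{n+1}_+$, $N=1$, $A=A^*$ and $\max(1,\frac{2n}{n+2}-\varepsilon)<p<2$. The case $p=2$ is due to Barton, Hofmann and Mayboroda \cite{BHM18,BHM18p}. Our first main result extends the domain, the class of operators and the range of $p$, and gives uniqueness in a larger class.

\begin{thm}\label{thm:main}
Let $A$ be bounded and $t$-independent and satisfy \eqref{garding}. There is an $\varepsilon>0$, depending only on $m$, $n$, $N$, $\lambda$, $\|A\|_\infty$ and $\|\nabla\psi\|_\infty$, such that the following holds if $\|A-A^*\|_\infty\le\varepsilon$ and
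\[\frac{2n}{n+2}-\varepsilon<p<2+\varepsilon .\]
For every $g\in H^p$ there is a solution $u$ to \eqref{neumann} with
\begin{equation}\label{estimate}
\|\NT(\nabla^mu)\|_{L^p}+\|\Ar(t\,\partial_t\nabla^mu)\|_{L^p}\le C\|g\|_{H^p},
\end{equation}
where $C$ depends only on $p$ and the same parameters. Up to polynomials of degree less than $m$, it is the only solution with $\NT(\nabla^mu)\in L^p$. If $g$ is bounded and compactly supported with mean zero, then $u$ is the Lax--Milgram solution.
\end{thm}

Our second main result is that this range is optimal, already for scalar equations.

\begin{thm}\label{thm:sharp}
Let $m,n\ge1$, $N=1$ and $\delta>0$. There are a Lipschitz graph domain $\Omega$, bounded, $t$-independent, pointwise elliptic coefficients $A=A^*$, and exponents
\[\tfrac{2n}{n+2}-\delta<p_-<\tfrac{2n}{n+2},\qquad 2<p_+<2+\delta,\]
with the following property. For each $p\in\{p_-,p_+\}$ there is a bounded, compactly supported $g$ with mean zero for which \eqref{neumann} has no solution with $\NT(\nabla^mu)\in L^p$.

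If $n\ge2$, then $\Omega=\R^{n+1}_+$, and $A$ is real when $m\ge2$. If $n=1$, then $\Omega$ is a sector and $A$ is the identity.
\end{thm}

The estimate \eqref{estimate} for Lax--Milgram solutions interpolates. Hence $[\frac{2n}{n+2},2]$ is exactly the set of $p>\frac n{n+1}$ for which the conclusion of Theorem~\ref{thm:main} holds for all self-adjoint $A$ and all $\psi$ satisfying \eqref{garding}.

\subsection{The history of the Neumann problem}

For the Laplacian in Lipschitz domains the range is $1<p<2+\varepsilon$, by Jerison and Kenig \cite{JK81} and Dahlberg and Kenig \cite{DK87}. Kenig and Pipher \cite{KP93} extended this to real symmetric second order equations whose coefficients are independent of a transverse variable. The $L^2$ problem for self-adjoint $t$-independent second order systems, and for their small perturbations, was solved in \cite{AAM10}. Without approximate self-adjointness there is no such theorem: for $n\ge2$, Mourgoglou \cite{Mou26} has found real $t$-independent matrices for which the problem fails for every $1<p<\infty$.

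Verchota \cite{Ver05} solved the biharmonic Neumann problem in Lipschitz domains for $p$ near $2$. Shen \cite{She07} reached the exponent $\frac{2n}{n+2}-\varepsilon$ for the bilaplacian and for constant coefficient second order systems. For general higher order operators in Lipschitz domains, the Neumann problem is listed as open in \cite{BHM18} even when the coefficients are constant. The variable coefficient theory of \cite{BHM18,BHM18p,Bar19,Bar20} is set in the half space; for $m\ge2$, flattening a Lipschitz graph does not preserve $W^{m,2}$. In \cite{Bar20} it is suggested that the range $1<p\le2$ should fail when $n\ge3$. Theorem~\ref{thm:sharp} confirms this.

Theorem~\ref{thm:main} applies in particular to $(-\Delta)^m$, with $A$ the identity, above any Lipschitz graph. We do not treat bounded domains, and we do not determine the best range for an individual operator such as $\Delta^2$.

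\subsection{Layer potentials}

Green's formula writes a solution as a single layer potential of $g$ minus a double layer potential of $\Tr u$. We need the following bounds for this combination. They do not require self-adjointness.

\begin{thm}\label{thm:layer}
Let $A$ be bounded and $t$-independent and satisfy \eqref{garding}. There is an $\varepsilon_0>0$, depending only on the parameters in Theorem~\ref{thm:main}, with the following property. Let $g\in\dot W^{-1/2,2}(\R^n)$, and let $u\in\dot W^{m,2}(\Omega)$ solve \eqref{neumann}. If $\frac{2n}{n+2}-\varepsilon_0<p<2+\varepsilon_0$ and $g,\nabla_x\Tr u\in L^2\cap H^p$, then
\begin{equation}\label{layer1}
\|\NT(\nabla^mu)\|_{L^p}+\|\Ar(t\,\partial_t\nabla^mu)\|_{L^p}\le C\bigl(\|g\|_{H^p}+\|\nabla_x\Tr u\|_{H^p}\bigr).
\end{equation}
If $|p-2|<\varepsilon_0$, then
\begin{equation}\label{layer2}
\|\Ar(t\nabla^mu)\|_{L^p}\le C\bigl(\|g\|_{\dot W^{-1,p}}+\inf_c\|\Tr u-c\|_{L^p}\bigr).
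\end{equation}
\end{thm}

For scalar equations in the half space, such layer potential bounds are proved in \cite{Bar20} and its predecessors, under a weaker ellipticity condition. Our proof is different. The orthogonal projection onto $m$th gradients is a product of $m$ projections onto first gradients, one for each tensor index. With one unknown for each factor, we realize $\nabla^{m-1}u$ as a component of a solution to an accretive \emph{second order} system. That system can be flattened, and the estimates of Auscher and Stahlhut \cite{AS16} then apply. We have not found this reduction in the literature.

\subsection{Outline}

Sections~\ref{sec:dfn} and~\ref{sec:prelim} contain notation and known results. Theorem~\ref{thm:layer} is proved in Section~\ref{sec:reduction}. In Section~\ref{sec:boundary} we bound $\nabla_x\Tr u$ in terms of $g$. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:neumann} and~\ref{sec:sharp}. We end by showing that \eqref{garding} cannot be weakened to coercivity in $\Omega$.

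\section{Definitions}\label{sec:dfn}

Constants $C$ depend only on the parameters in Theorem~\ref{thm:main} and on the exponents involved. Inner products are linear in the first argument. We write $\HL$ for the uncentered maximal operator over cubes in $\R^n$.

\subsection{Tensors}

Let $\Ten^k=(\C^{n+1})^{\otimes k}\otimes\C^N$. Let $\Sym^k$ be the subspace of tensors symmetric in the first $k$ indices, and let $S$ be the orthogonal projection onto it. Then $\nabla^ku$ takes values in $\Sym^k$, $A(x)$ acts on $\Sym^m$, and $g$ takes values in $\Sym^{m-1}$. This differs from the multiindex notation of \cite{Bar20} only by multinomial weights.

\subsection{Function spaces}

Let $\Psi(x,t)=(x,t+\psi(x))$, which preserves measure, and let $F^\flat=F\circ\Psi$. For $F$ defined in $\Omega$, set
\begin{gather*}
WF(y,s)=\Bigl(\fint_{B((y,s),s/2)}|F^\flat|^2\Bigr)^{1/2},\qquad
\NT F(x)=\sup_{|x-y|<s}WF(y,s),\\
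\Ar(tF)(x)=\Bigl(\iint_{|x-y|<t}|tF^\flat(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\Bigr)^{1/2}.
\end{gather*}
For a cube $Q\subset\R^n$ of side $\ell(Q)$, let $\widehat Q=\Psi\bigl(Q\times(-\ell(Q)/2,\ell(Q)/2)\bigr)$ and $T(Q)=\widehat Q\cap\Omega$.

For $\frac n{n+1}<p<\infty$, define $p^\sharp$ by
\[\frac1p+\frac1{p^\sharp}=1+\frac1n .\]
This involution exchanges $2$ and $\frac{2n}{n+2}$. If $r=p(n+1)/n$, then $r>1$ and the H\"older conjugate of $r$ is $r'=p^\sharp(n+1)/n$.

Let $\DD$ be the space of bounded, compactly supported $g$ with mean zero. It is contained in $\dot W^{-1/2,2}(\R^n)$ and is dense in $H^p$ for $\frac n{n+1}<p<\infty$. For these $p$, the compactly supported Lipschitz function $\Tr\varphi$ in \eqref{neumann} lies in the dual of $H^p$.

\subsection{Energy solutions}

Apply \eqref{garding} to vertical translates of $\varphi$ and integrate. This gives the same inequality on every slab $\Psi(\R^n\times(a,b))$, and in particular on $\Omega$ and on $\R^{n+1}$. The map $\Tr:\dot W^{m,2}(\Omega)\to\dot W^{1/2,2}(\R^n)$ is bounded. So for $g\in\dot W^{-1/2,2}$, the Lax--Milgram lemma gives a unique $u_g\in\dot W^{m,2}(\Omega)$ satisfying \eqref{neumann} for all $\varphi\in\dot W^{m,2}(\Omega)$. We call $u_g$ the \emph{energy solution} and put
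\[Rg=\nabla_x\Tr u_g .\]
The operator $R$ is bounded on $\dot W^{-1/2,2}$. We write $R_*$ for the corresponding operator for $A^*$.

We say that $v\in\dot W^{m,2}(\Omega)$ is a \emph{null solution} in an open set $O\subset\R^{n+1}$ if $\fa(v,\varphi)=0$ for all $\varphi\in C_0^\infty(O)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tent spaces}

\begin{lem}
Let $\frac n{n+1}<p<\infty$, $p\le\sigma\le\infty$ and $r=p(n+1)/n$. Then
\begin{gather}
\|WF(\cdot,s)\|_{L^\sigma(\R^n)}\le Cs^{n/\sigma-n/p}\|\NT F\|_{L^p},\qquad
\|WF\|_{L^r(\R^{n+1}_+)}\le C\|\NT F\|_{L^p},\label{embed}\\
\fint_{T(Q)}|F|\le C\fint_{2Q}\NT F,\qquad
\ell(Q)\Bigl(\fint_{T(Q)}|F|^{1/2}\Bigr)^2\le C\fint_{2Q}\Ar(tF).\label{box}
\end{gather}
\end{lem}

\begin{proof}
We have $WF(y,s)\le\NT F(y)$ and $WF(y,s)\le Cs^{-n/p}\|\NT F\|_{L^p}$. These give the first bound in \eqref{embed}. They also give $|\{WF>\mu\}|\le C(\|\NT F\|_{L^p}/\mu)^{p/n}|\{\NT F>\mu\}|$, and hence the second. The first bound in \eqref{box} follows from Fubini's theorem. For the second, Fubini's theorem and H\"older's inequality give
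\[\int_{T(Q)}|F|^{1/2}\le C\int_{2Q}\iint_{|x-y|<t<\ell(Q)}|tF^\flat|^{1/2}t^{1/2}\frac{dy\,dt}{t^{n+1}}\,dx\le C\ell(Q)^{1/2}\int_{2Q}\Ar(tF)^{1/2}.\qedhere\]
\end{proof}

For $1<r<\infty$, let $Z^r$ be the space of $u\in W^{m,2}_{loc}(\Omega)$ with $W(\nabla^mu)\in L^r(\R^{n+1}_+)$, modulo polynomials of degree less than $m$. By Fubini's theorem and H\"older's inequality, $\fa$ is bounded on $Z^r\times Z^{r'}$. Moreover, on bounded subsets of $\Omega$ the $Z^r$ norm controls the $L^{\min(r,2)}$ norm of $\nabla^mu$. Hence $u\mapsto\langle g,\Tr u\rangle$ is continuous on $Z^r$ for $g\in\DD$. Finally, $C_0^\infty(\R^{n+1})$ is dense in $Z^r$ by \cite[Section~3]{Bar18}, where this space is denoted $\dot W^{r,1-1/r,2}_{m,av}(\Omega)$.

\subsection{Solutions to elliptic equations}

The next two lemmas are standard. For a cube $I\subset\R^{n+1}$ centered in $\overline{\R^{n+1}_+}$, write $I^+=\Psi(I)\cap\Omega$.

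\begin{lem}\label{lem:rh}
If $v$ is a null solution in $\Psi(2I)$, then
\[\Bigl(\fint_{I^+}|\nabla^mv|^2\Bigr)^{1/2}\le C\Bigl(\fint_{(2I)^+}|\nabla^mv|^{1/2}\Bigr)^2 .\]
\end{lem}

\begin{proof}
Consider cubes $I'$ centered in $\overline{\R^{n+1}_+}$ with $2I'\subset2I$. Let $\eta$ be a smooth cutoff equal to $1$ on $\Psi(I')$ and supported in $\Psi(2I')$. Let $\tilde v$ be $v$ minus a polynomial of degree less than $m$. Then
\[\lambda\|\nabla^m(\eta\tilde v)\|_{L^2(\Omega)}^2\le\re\bigl[\fa(\eta\tilde v,\eta\tilde v)-\fa(\tilde v,\eta^2\tilde v)\bigr].\]
Every term on the right that does not cancel contains a factor $\nabla^j\tilde v$ with $j<m$. Estimate these factors by the Sobolev--Poincar\'e inequality with exponent $\frac{2(n+1)}{n+3}<2$, and interpolate between $L^{1/2}$ and $L^2$. For every $\theta>0$ we get
\[\Bigl(\fint_{I'^+}|\nabla^mv|^2\Bigr)^{1/2}\le\theta\Bigl(\fint_{(2I')^+}|\nabla^mv|^2\Bigr)^{1/2}+C_\theta\Bigl(\fint_{(2I')^+}|\nabla^mv|^{1/2}\Bigr)^2 .\]
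Let $M<\infty$ be the supremum over $I'$ of $\ell(I')^{2(n+1)}$ times the left side. Cover each $I'$ by boundedly many cubes of side $\ell(I')/8$ and apply the inequality to these. This gives $M\le C\theta M+C_\theta(\int_{(2I)^+}|\nabla^mv|^{1/2})^2$. Now take $\theta$ small.
\end{proof}

\begin{lem}\label{lem:uc}
Suppose that $A$ is $t$-independent and coercive on $\dot W^{m,2}(\R^{n+1})$. Let $O\subset\R^n$ be open and let $u\in W^{m,2}_{loc}(O\times\R)$ satisfy $Lu=0$. If $\nabla^mu=0$ below the graph of $\psi$, then $\nabla^mu=0$.
\end{lem}

\begin{proof}
Solutions satisfy the Caccioppoli inequality $\|\nabla^mv\|_{L^2(B_s)}\le Cs^{-1}\|\nabla^{m-1}v\|_{L^2(B_{2s})}$; see \cite{Bar16}. By difference quotients, every $\partial_t^ku$ is a solution. Applying the inequality $k$ times on balls of radius comparable to $s/k$ gives
\[\|\partial_t^k\nabla^mu\|_{L^2(B_s)}\le(Ck/s)^k\|\nabla^mu\|_{L^2(B_{2s})}.\]
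So for compact $K\subset O$, the function $t\mapsto\nabla^mu(\cdot,t)\in L^2(K)$ is real analytic. It vanishes for large negative $t$.
\end{proof}

\subsection{Second order systems}

In this subsection $\psi=0$. Let $B$ be the bounded $t$-independent coefficient matrix of a second order system, and suppose that for some $\kappa>0$,
\begin{equation}\label{accretive}
\re\langle BE,E\rangle_{\R^n}\ge\kappa\|E\|_{L^2}^2\quad\text{if the horizontal part of $E\in L^2(\R^n)$ is curl free.}
\end{equation}
A solution $U\in\dot W^{1,2}(\R^{n+1}_\pm)$ of $\Div B\nabla U=0$ has Cauchy data $(\gamma^\pm,k^\pm)\in\dot W^{-1/2,2}$, given by
\[\langle B\nabla U,\nabla\Phi\rangle_{\R^{n+1}_\pm}=\langle\gamma^\pm,\Phi(\cdot,0)\rangle_{\R^n},\qquad k^\pm=\nabla_xU(\cdot,0^\pm).\]
Let $h=(\gamma,k)\in\dot W^{-1/2,2}$ with $k$ curl free. By the Lax--Milgram lemma there is a solution $U$ in $\R^{n+1}_+\cup\R^{n+1}_-$ with finite energy such that
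\[\gamma^++\gamma^-=\gamma,\qquad k^+-k^-=k .\]
It is unique up to a constant on each side. We call it the \emph{transmission solution} with data $h$.

\begin{thm}\label{thm:second}
There is an $\varepsilon_0>0$ such that the following hold. The constants depend only on the dimensions, $\kappa$, $\|B\|_\infty$ and $p$.
\begin{enumerate}
\item[(a)] There is a linear operator $\mathcal C$, defined on all of $L^2$, such that $\mathcal Ch=\nabla U$ in $\R^{n+1}_+$ for transmission data $h\in L^2\cap\dot W^{-1/2,2}$. If $\frac{2n}{n+2}-\varepsilon_0<p<2+\varepsilon_0$ and $h\in L^2\cap H^p$, then
\[\|\NT(\mathcal Ch)\|_{L^p}+\|\Ar(t\,\partial_t\mathcal Ch)\|_{L^p}\le C\|h\|_{H^p}.\]
\item[(b)] If $|p-2|<\varepsilon_0$, then $\|\Ar(t\nabla U)\|_{L^p}\le C\|h\|_{\dot W^{-1,p}}$.
\item[(c)] The map $h\mapsto(\gamma^-,k^-)$ is bounded in the $L^2$ norm and in the $\dot W^{-1/2,2}$ norm. In both operator norms it is a Lipschitz function of $B\in L^\infty$.
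\end{enumerate}
\end{thm}

This theorem is known. Let $D\hat B$ be the first order operator associated with $B$ in \cite{AAM10}. Up to the sign convention for $\gamma$, the Cauchy data of $U$ are $\pm\chi^\pm(D\hat B)h$, and the conormal gradient of $U$ in $\R^{n+1}_+$ is $e^{-tD\hat B}\chi^+(D\hat B)h$; see \cite{AMM13} or \cite[Theorem~1.3 and Proposition~1.4]{Ros14}. To define $\mathcal C$ on all of $L^2$, first project onto the pairs with $k$ curl free. Parts (a) and (b) are \cite[Theorems~1.1 and~1.2]{AS16}, in the form given in \cite[Theorems~1.1 and~1.3]{AM19}. The number $\varepsilon_0$ comes from \v{S}ne\u{\i}berg's lemma, which is quantitative \cite[Proposition~4.3]{AS13}. Part (c) is from \cite{AKM06,AAM10} in $L^2$, and follows from the Lax--Milgram lemma in $\dot W^{-1/2,2}$.

\section{Reduction to a second order system}\label{sec:reduction}

In this section we prove Theorem~\ref{thm:layer}.

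\subsection{Gradients on the boundary}

Let $\tau_i=e_i+(\partial_i\psi)e_{n+1}$ for $1\le i\le n$. For $E\in\Ten^m$, let $E(\tau_i)$ be the contraction of $E$ with $\tau_i$ in the first index. Let $\mathcal G$ be the space of $E\in L^2(\R^n;\Ten^m)$ for which $(E(\tau_i))_{i=1}^n$ is curl free. Let $\mathcal W_m\subset\mathcal G$ be the $L^2$ closure of the set of fields $\nabla^m\varphi(x,\psi(x))$, $\varphi\in C_0^\infty(\R^{n+1})$.

The following lemma is not needed if $A$ is pointwise elliptic.

\begin{lem}\label{lem:whitney}
If $E\in\mathcal G$, then the distance from $SE$ to $\mathcal W_m$ is at most $C\|E-SE\|_{L^2}$.
\end{lem}

\begin{proof}
We claim that every $H\in L^2(\R^n;\Sym^m)$ orthogonal to $\mathcal W_m$ has the form
\begin{equation}\label{decomp}
H=S\sum_{i=1}^n\tau_i\otimes P_i,\qquad\sum_{i=1}^n\partial_iP_i=0,\qquad\|P\|_{L^2}\le C\|H\|_{L^2},
\end{equation}
with $P_i$ taking values in $\Sym^{m-1}$. Note that for divergence free $P$, the field $\sum\tau_i\otimes P_i$ is orthogonal to $\mathcal G$.

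Identify symmetric tensors with homogeneous polynomials in $(\xi,\tau)\in\R^n\times\R$. Then $S(\tau_i\otimes P_i)$ corresponds to $(\xi_i+\tau\partial_i\psi)P_i$. We use induction on $m$. If $m=0$, then $H=0$.

Let $m\ge1$ and $H_0(x,\xi)=H(x,\xi,0)$. Test $H$ against functions $\varphi$ that are independent of $t$ near the graph. We find that the Fourier transform in $x$ satisfies $\widehat H_0(\eta,\eta)=0$ for almost every $\eta$. A homogeneous polynomial that vanishes at $\eta\ne0$ can be written as $\sum\xi_iq_i(\xi)$ with $\sum\eta_iq_i=0$. This is clear for $\eta=e_1$, and follows in general by rotation. Taking the $q$ of least norm for each $\eta$, we obtain
\[H_0=\sum\xi_iP_i^0,\qquad\sum\partial_iP_i^0=0,\qquad\|P^0\|_{L^2}\le C\|H\|_{L^2}.\]
Therefore $H-\sum(\xi_i+\tau\partial_i\psi)P_i^0=\tau H_1$, where $H_1$ has degree $m-1$ and $\tau H_1$ is orthogonal to $\mathcal W_m$. Thus $H_1$ is orthogonal to the boundary values of $\nabla^{m-1}\partial_t\varphi$. Near the graph, $\partial_t\varphi$ is an arbitrary test function, so $H_1$ is orthogonal to $\mathcal W_{m-1}$. By induction $H_1$ has a decomposition with fields $P^1_i$. Then $P=P^0+\tau P^1$ satisfies \eqref{decomp}.

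Now let $H$ be the component of $SE$ orthogonal to $\mathcal W_m$. Then
\[\|H\|_{L^2}^2=\Bigl\langle\sum\tau_i\otimes P_i,SE\Bigr\rangle=\Bigl\langle\sum\tau_i\otimes P_i,SE-E\Bigr\rangle\le C\|H\|_{L^2}\|E-SE\|_{L^2}.\qedhere\]
\end{proof}

By \eqref{garding} and Lemma~\ref{lem:whitney}, for $E\in\mathcal G$ we have
\[\re\langle ASE,SE\rangle_{\R^n}\ge\tfrac\lambda2\|SE\|_{L^2}^2-C\|E-SE\|_{L^2}^2 .\]
So we may fix a constant $K_0$ such that $\widetilde A=AS+K_0(1-S)$ satisfies
\begin{equation}\label{tildeA}
\re\langle\widetilde AE,E\rangle_{\R^n}\ge\tfrac\lambda2\|E\|_{L^2}^2\quad\text{for all }E\in\mathcal G .
\end{equation}

\subsection{The system}

The unknown is $U=(U_1,\dots,U_m)$, where each $U_j$ takes values in $\Ten^{m-1}$. Let $\nabla_jU_j$ be the gradient of $U_j$, regarded as an element of $\Ten^m$ by placing the differentiation index in the $j$th position. We identify $\nabla U$ with $(\nabla_1U_1,\dots,\nabla_mU_m)$. For a large constant $K$, define coefficients $\mathbf A$ by
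\begin{align*}
(\mathbf AE)_j&=K(E_j-E_{j+1}),\qquad 1\le j<m,\\
(\mathbf AE)_m&=K(E_m-E_1)+\widetilde AE_1 .
\end{align*}
Note that
\begin{equation}\label{sum}
\sum_{j=1}^m(\mathbf AE)_j=\widetilde AE_1 .
\end{equation}
With $E_{m+1}=E_1$, we have
\[\re\langle\mathbf AE,E\rangle=\frac K2\sum_{j=1}^m\|E_j-E_{j+1}\|^2+\re\langle\widetilde AE_1,E_1\rangle+\re\langle\widetilde AE_1,E_m-E_1\rangle .\]
By \eqref{tildeA}, we may fix $K$ so that this is at least $c\sum_j\|E_j\|^2$ whenever $E_1\in\mathcal G$.

We have $(\nabla U)^\flat=J\nabla(U^\flat)$, where $J=J(x)$ and its inverse are bounded. If the horizontal part of $E$ is curl free, then $(JE)_1\in\mathcal G$. Hence $B=J^*\mathbf AJ$ is $t$-independent and satisfies \eqref{accretive}. The equation $\Div\mathbf A\nabla U=0$ is equivalent to $\Div B\nabla U^\flat=0$.

For $g$ and a curl free $k$ in $\dot W^{-1/2,2}$, let $U^\flat$ be the transmission solution for $B$ with data
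\[h(g,k)=\bigl((0,\dots,0,g),(k,\dots,k)\bigr).\]
In terms of its Cauchy data in the lower half space, put
\[G_A(g,k)=S\sum_{j=1}^m\gamma_j^-,\qquad D_A(g,k)=k_1^- .\]

\begin{lem}\label{lem:transmission}
Let $u\in\dot W^{m,2}(\Omega)$, $g\in\dot W^{-1/2,2}$ and $k=\nabla_x\Tr u$. There is a $w\in\dot W^{m,2}(\R^{n+1})$ such that $\nabla_1U_1=\1_\Omega\nabla^mu+\nabla^mw$ away from $\partial\Omega$. It satisfies $\nabla_x\Tr w=D_A(g,k)$ and, for $\varphi\in\dot W^{m,2}(\R^{n+1})$,
\begin{equation}\label{twosides}
\begin{split}
\langle A\nabla^mw,\nabla^m\varphi\rangle_{\R^{n+1}\setminus\Omega}&=\langle G_A(g,k),\Tr\varphi\rangle,\\
\fa(u+w,\varphi)&=\langle g-G_A(g,k),\Tr\varphi\rangle .
\end{split}
\end{equation}
If $u=u_g$, then $\nabla^mw=0$.
\end{lem}

\begin{proof}
After adjusting constants, $V_j=U_j-\1_\Omega\nabla^{m-1}u$ has no jump across $\partial\Omega$, so $V_j\in\dot W^{1,2}(\R^{n+1})$. Let $F_j=\nabla_jV_j$. Since $\nabla^mu$ is symmetric, $\nabla_jU_j=F_j+\1_\Omega\nabla^mu$ away from $\partial\Omega$.

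Let $\Pi_j$ be the Fourier multiplier on $\R^{n+1}$ that applies the matrix $\zeta\zeta^T/|\zeta|^2$ to the $j$th index. It is the orthogonal projection onto the fields $\nabla_j\Phi$. The product $\Pi=\Pi_1\cdots\Pi_m$ is the orthogonal projection onto the fields $\nabla^m\varphi$.

For $j<m$, the $j$th equation holds across $\partial\Omega$, because $\gamma_j=0$. It says that $\Pi_j(F_j-F_{j+1})=0$, that is, $F_j=\Pi_jF_{j+1}$. As $F_m=\Pi_mF_m$, we get $F_1=\Pi F_m$. Thus $F_1=\nabla^mw$ for some $w\in\dot W^{m,2}(\R^{n+1})$, and $k_1^-=\nabla_x\Tr w$.

On each side of $\partial\Omega$, test the system with $\Phi_1=\dots=\Phi_m=\nabla^{m-1}\varphi$. By \eqref{sum} and the symmetry of $\nabla_1U_1$, this gives \eqref{twosides}. If $u=u_g$, add the two identities with $\varphi=w$. We get $\langle A\nabla^mw,\nabla^mw\rangle_{\R^{n+1}}=0$, and so $\nabla^mw=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
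By Lemma~\ref{lem:transmission}, $(\nabla^mu_g)^\flat$ is the first component of $J\nabla U^\flat$, where $U^\flat$ is the transmission solution with data $h(g,Rg)$. Apply parts (a) and (b) of Theorem~\ref{thm:second}.
\end{proof}

\section{The boundary values of energy solutions}\label{sec:boundary}

In view of \eqref{layer1}, we need to bound $R$ on $H^p$.

\subsection{The case $p=2$}

We use a Rellich estimate, as in \cite{JK81,BHM18}. Proving it with translations, in the manner of Savar\'e \cite{Sav98}, avoids any a priori regularity.

\begin{lem}\label{lem:rellich}
There is an $\varepsilon>0$ such that if $\|A-A^*\|_\infty\le\varepsilon$, then $\|Rg\|_{L^2}\le C\|g\|_{L^2}$ for all $g\in L^2\cap\dot W^{-1/2,2}$.
\end{lem}

\begin{proof}
Suppose first that $A=A^*$. Let $u=u_g$, $u^s(x,t)=u(x,t+s)$, and $e(s)=\int_0^s\|(\nabla^mu)^\flat(\cdot,t)\|_{L^2}^2\,dt$. By $t$-independence and the G\r{a}rding inequality on a slab,
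\begin{align*}
\lambda e(s)&\le\fa(u,u)-\fa(u^s,u^s)=2\re\fa(u,u-u^s)-\fa(u-u^s,u-u^s)\\
&\le2|\langle g,\Tr(u-u^s)\rangle|\le2\|g\|_{L^2}(s\,e(s))^{1/2}.
\end{align*}
Thus $e(s)\le4\lambda^{-2}s\|g\|_{L^2}^2$. It follows that the functions $\nabla_x\fint_0^s(\nabla^{m-1}u)^\flat(\cdot,t)\,dt$ have $L^2$ norm at most $C\|g\|_{L^2}$. They converge to $Rg$ as distributions when $s\to0$.

In general, let $A_0=(A+A^*)/2$. It satisfies \eqref{garding}, and we may use the same constants $K_0$ and $K$ for $A$ and $A_0$. Let $R_0$ be the operator $R$ for $A_0$. Let $u=u_g$ be the energy solution for $A$ and let $k=Rg$.

Lemma~\ref{lem:transmission} for $A$ gives $D_A(g,k)=0$. It also shows that $G_A(g,k)$ annihilates all traces, so $R_0G_A(g,k)=0$. The same lemma for $A_0$ gives $k+D_{A_0}(g,k)=R_0(g-G_{A_0}(g,k))$. Therefore
\[k=R_0g+\mathcal K(g,k),\qquad\text{where }\mathcal K=R_0(G_A-G_{A_0})+D_A-D_{A_0}.\]
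By the self-adjoint case and Theorem~\ref{thm:second}(c), $\mathcal K$ has norm at most $C\varepsilon$ both in $L^2$ and in $\dot W^{-1/2,2}$. For small $\varepsilon$, this equation has only one curl free solution $k\in\dot W^{-1/2,2}$, and its Neumann series converges in $L^2$ as well.
\end{proof}

For the rest of this section we assume that $\|A-A^*\|_\infty\le\varepsilon$. Then $R$ and $R_*$ extend to bounded operators on $L^2$, and all results below also hold with $A$ and $A^*$ exchanged.

\subsection{Local estimates}

For $F\in C_0^\infty(\R^n;\C^n\otimes\Sym^{m-1})$, let $w_F$ be the energy solution for $A^*$ with data $-\Div F$. Thus
\begin{equation}\label{dual}
\begin{split}
\fa(\varphi,w_F)&=\langle\nabla_x\Tr\varphi,F\rangle\quad\text{for }\varphi\in\dot W^{m,2}(\Omega),\\
\langle g,\Tr w_F\rangle&=\langle Rg,F\rangle\quad\text{for }g\in\DD .
\end{split}
\end{equation}

\begin{lem}\label{lem:local}
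Let $2\le q<2+\varepsilon_0$, and suppose that $\|Rg\|_{L^q}\le C\|g\|_{L^q}$ for $g\in\DD$. Then
\begin{equation}\label{dualbound}
\|\Ar(t\nabla^mw_F)\|_{L^{q'}}\le C\|F\|_{L^{q'}}.
\end{equation}
Moreover, if $v$ is a null solution for $A$ in $\widehat{8Q}$, then
\begin{equation}\label{local}
\Bigl(\fint_Q|\nabla_x\Tr v|^q\Bigr)^{1/q}\le C\Bigl(\fint_{T(8Q)}|\nabla^mv|^{1/2}\Bigr)^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{dual}, $\|\Tr w_F-c\|_{L^{q'}}\le C\|F\|_{L^{q'}}$ for some constant $c$. So \eqref{dualbound} follows from \eqref{layer2} for $A^*$.

Now let $F\in C_0^\infty(Q)$, $w=w_F$ and $\ell=\ell(Q)$. Choose a real smooth cutoff $\eta$ equal to $1$ on $\widehat{2Q}$ and supported in $\widehat{4Q}$, with $|\nabla^j\eta|\le C\ell^{-j}$. The set $Y=T(4Q)\setminus\overline{T(2Q)}$ is a bi-Lipschitz image of a dilate of a fixed connected Lipschitz domain. Subtract polynomials of degree less than $m$ from $v$ and $w$ so that the Poincar\'e inequality on $Y$ applies to all their derivatives of order less than $m$. Since $\fa(v,\eta w)=0$, we have
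\begin{align*}
\langle\nabla_x\Tr v,F\rangle&=\fa(\eta v,w)-\fa(v,\eta w)\\
&=\int_Y\langle A[\nabla^m,\eta]v,\nabla^mw\rangle-\langle A\nabla^mv,[\nabla^m,\eta]w\rangle .
\end{align*}
The last integral is at most $C\|\nabla^mv\|_{L^2(Y)}\|\nabla^mw\|_{L^2(Y)}$ in absolute value.

Cover $Y$ by boundedly many sets $I^+$ with $\ell(I)=\ell/4$ and $I$ centered in $\Psi^{-1}(\overline Y)$. In each $\Psi(2I)$, $v$ is a null solution for $A$ and $w$ is a null solution for $A^*$. By Lemma~\ref{lem:rh}, $(\fint_Y|\nabla^mv|^2)^{1/2}$ is bounded by the right side of \eqref{local}. By Lemma~\ref{lem:rh}, \eqref{box} and \eqref{dualbound},
\[\Bigl(\fint_Y|\nabla^mw|^2\Bigr)^{1/2}\le\frac C\ell\fint_{16Q}\Ar(t\nabla^mw)\le C\ell^{-1-n/q'}\|F\|_{L^{q'}}.\]
As $|Y|\approx\ell^{n+1}$, taking the supremum over $F$ gives \eqref{local}.
\end{proof}

\subsection{The case $p>2$}

The next proof is a variant of the proof of Gehring's lemma.

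\begin{lem}\label{lem:above}
There is an $\varepsilon_1>0$ such that $\|Rg\|_{L^p}\le C\|g\|_{L^p}$ for $2\le p<2+\varepsilon_1$ and $g\in\DD$.
\end{lem}

\begin{proof}
Let $f=|Rg|\in L^2$. Given a cube $Q$, let $Q'$ be a translate of $8Q$ disjoint from $8Q$, and put $g_1=g\1_{8Q}-(\fint_{8Q}g)\1_{Q'}\in\DD$. By Lemma~\ref{lem:rellich} and \eqref{layer1},
\[\|Rg_1\|_{L^2}+\|\NT(\nabla^mu_{g_1})\|_{L^2}\le C\|g\|_{L^2(8Q)}.\]
The function $u_g-u_{g_1}$ is a null solution in $\widehat{8Q}$. So \eqref{local} with $q=2$ and \eqref{box} give
\[\fint_Qf^2\le C\fint_{8Q}|g|^2+C\Bigl(\fint_{16Q}\NT(\nabla^mu_g)\Bigr)^2 .\]
Hence $\HL(f^2)\le C\HL(|g|^2)+C\mathcal N^2$, where $\mathcal N=\HL\NT(\nabla^mu_g)$.

Let $h=h(g,Rg)$ and $H=|g|+f$. Then $|h|\le CH$ and $\mathcal N\le C\HL\NT(\mathcal Ch)$. Fix $1<p_1<2<p_2$ in the range of Theorem~\ref{thm:second}(a). The sublinear operator $\HL\NT\mathcal C$ is bounded on $L^{p_1}$ and on $L^{p_2}$. For $s>0$, split $h$ according to whether $H>s$. Using also the Calder\'on--Zygmund decomposition of $f^2$ at height $s^2$, we obtain
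\begin{align*}
\int_{f>s}f^2&\le Cs^2|\{\HL(f^2)>s^2\}|\\
&\le C\int_{|g|>cs}|g|^2+Cs^{2-p_1}\int_{H>s}H^{p_1}+Cs^{2-p_2}\int_{H\le s}H^{p_2}.
\end{align*}
Let $0<\delta<\min(1,(p_2-2)/2)$. Multiply by $\delta s^{\delta-1}$ and integrate over $0<s<M$. This gives
\[\int f^2\min(f,M)^\delta\le C\int|g|^{2+\delta}+C\delta\int H^2\min(H,M)^\delta ,\]
with $C$ independent of $\delta$ and $M$. The left side is finite, and
\[H^2\min(H,M)^\delta\le8|g|^{2+\delta}+8f^2\min(f,M)^\delta .\]
For small $\delta$ we may therefore absorb the term containing $f$ and let $M\to\infty$.
\end{proof}

\subsection{The case $p<2$}

As in \cite{She07,Bar19}, the exponent comes from the Sobolev embedding applied to the dual problem. The weak type argument follows the scheme of \cite{BK03,Aus07}.

\begin{lem}\label{lem:below}
Let $2<q<2+\min(\varepsilon_0,\varepsilon_1,1)$. Then $\|Rg\|_{H^p}\le C\|g\|_{H^p}$ for $q^\sharp<p<2$ and $g\in\DD$.
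\end{lem}

\begin{proof}
Put $p_0=q^\sharp$ and $\Ar_F=\Ar(t\nabla^mw_F)$. By \eqref{dualbound} with exponent $2$, we have $\|\Ar_F\|_{L^2}\le C\|F\|_{L^2}$. By Lemma~\ref{lem:above}, the estimate \eqref{local} holds for $A^*$ with exponent $q$. Together with \eqref{box}, it gives
\begin{equation}\label{key}
\ell(Q)\Bigl(\fint_Q|\nabla_x\Tr w_F|^q\Bigr)^{1/q}\le C\fint_{16Q}\Ar_F\qquad\text{if }F=0\text{ on }8Q .
\end{equation}

\emph{Suppose that $n\ge3$.} Then $1<p_0<2$ and $1/p_0'=1/q-1/n$. By the Marcinkiewicz theorem, it suffices to prove that $R$ is of weak type $(p_0,p_0)$ on $\DD$. Let $g=g_0+\sum_Qb_Q$ be the $L^{p_0}$ Calder\'on--Zygmund decomposition at height $s$. The cubes $Q$ are disjoint, $b_Q\in\DD$ is supported in $Q$, and
\[\fint_Q|b_Q|^{p_0}\le Cs^{p_0},\qquad\sum|Q|\le Cs^{-p_0}\|g\|_{L^{p_0}}^{p_0},\qquad\|g_0\|_{L^2}^2\le Cs^{2-p_0}\|g\|_{L^{p_0}}^{p_0}.\]
Consider any finite subfamily of the cubes, and let $F\in C_0^\infty$ vanish on the corresponding cubes $8Q$. By \eqref{dual}, the Sobolev--Poincar\'e inequality and \eqref{key},
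\begin{align*}
\Bigl|\Bigl\langle R\sum b_Q,F\Bigr\rangle\Bigr|&\le\sum|\langle b_Q,\Tr w_F\rangle|\le Cs\sum|Q|\fint_{16Q}\Ar_F\\
&\le Cs\int_{\bigcup Q}\HL\Ar_F\le Cs\Bigl(\sum|Q|\Bigr)^{1/2}\|F\|_{L^2}.
\end{align*}
The full sum $\sum b_Q$ converges in $L^2$. Hence the integral of $|R\sum b_Q|^2$ over the complement of $\bigcup8Q$ is at most $Cs^2\sum|Q|$. This and the $L^2$ bound for $Rg_0$ give $|\{|Rg|>s\}|\le Cs^{-p_0}\|g\|_{L^{p_0}}^{p_0}$.

\emph{Suppose that $n\le2$.} Then $\frac n{n+1}<p_0<1$. By interpolation with $L^2$, it suffices to treat $p_0<p\le1$. Let $b$ be an atom: it is supported in a cube $Q$, has mean zero, and satisfies $|b|\le|Q|^{-1/p}$. Let $j\ge3$ and let $F\in C_0^\infty$ be supported in $2^{j+1}Q\setminus2^jQ$. By \eqref{dual}, the Poincar\'e inequality, and \eqref{key} for the cube $2^{j-3}Q$,
\begin{align*}
|\langle Rb,F\rangle|&\le C|Q|^{1-1/p}\ell(Q)\Bigl(\fint_Q|\nabla_x\Tr w_F|^q\Bigr)^{1/q}\\
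&\le C|Q|^{1-1/p}2^{j(n/q-1)}|2^jQ|^{-1/2}\|F\|_{L^2}.
\end{align*}
Since $n/q-1=n-n/p_0$, this says that
\[\|Rb\|_{L^2(2^{j+1}Q\setminus2^jQ)}\le C2^{-jn(1/p_0-1/p)}|2^jQ|^{1/2-1/p}.\]
We also have $\|Rb\|_{L^2}\le C|Q|^{1/2-1/p}$. In particular $Rb\in L^1$, so its Fourier transform is continuous. That transform vanishes at the origin: for $n=2$ because $Rb$ is a gradient, and for $n=1$ because $Rb\in\dot W^{-1/2,2}$. So $Rb$ is a molecule, and $\|Rb\|_{H^p}\le C$. Every $g\in\DD$ has an atomic decomposition that also converges in $L^2$, and the lemma follows.
\end{proof}

\section{The Neumann problem}\label{sec:neumann}

We now prove Theorem~\ref{thm:main}.

We first record a Meyers type fact. Let $\Pi$ be the projection onto $m$th gradients in $\R^{n+1}$. For a suitable small $\theta>0$, the G\r{a}rding inequality shows that $\Pi(1-\theta A)\Pi$ has norm less than $1$ on $L^2$. It is also bounded on $L^{3/2}$. By the Riesz--Thorin theorem there is a $\sigma_0<2$ such that its norm on $L^\sigma$ is less than $1$ for $\sigma_0<\sigma\le2$. For these $\sigma$,
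\begin{equation}\label{liouville}
\text{if }\nabla^mv\in L^\sigma(\R^{n+1})\text{ and }Lv=0\text{ in }\R^{n+1},\text{ then }\nabla^mv=0,
\end{equation}
because $\nabla^mv$ is a fixed point of that operator.

Fix $q>2$ so close to $2$ that Lemmas~\ref{lem:above} and~\ref{lem:below} apply, that $q'>\sigma_0$, and that \eqref{layer1} holds on the interval $(q^\sharp,q)$. This interval contains $[\frac{2n}{n+2},2]$ and is invariant under $p\mapsto p^\sharp$. Let $p$ belong to it, and let $r=p(n+1)/n$.

\subsection{Existence}

By \eqref{layer1} and Lemmas~\ref{lem:rellich}, \ref{lem:above} and~\ref{lem:below}, the energy solution $u_g$ satisfies \eqref{estimate} for $g\in\DD$. Given $g\in H^p$, choose $g_j\in\DD$ converging to $g$. By \eqref{embed}, the functions $u_{g_j}$ converge in $Z^r$ to some $u$. Both sides of \eqref{neumann} pass to the limit, and \eqref{estimate} follows from Fatou's lemma.

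\subsection{Uniqueness}

Let $u$ solve \eqref{neumann} with zero data, and suppose that $\NT(\nabla^mu)\in L^p$. Then $u\in Z^r$. Let $g\in\DD$, and let $w$ be the energy solution for $A^*$ with data $g$. By \eqref{estimate} for $A^*$ and $p^\sharp$, we have $w\in Z^{r'}$.

Approximating $w$ by test functions in $Z^{r'}$ gives $\fa(u,w)=0$. Approximating $u$ by test functions in $Z^r$ gives $\fa(u,w)=\langle\Tr u,g\rangle$. As $g\in\DD$ is arbitrary, $\Tr u$ is constant. After subtracting a polynomial, the traces of $\nabla^ju$ vanish for all $j<m$. So the extension of $u$ by zero lies in $W^{m,1}_{loc}(\R^{n+1})$, and by \eqref{neumann} it satisfies $Lu=0$ in $\R^{n+1}$.

If $r\ge2$, then this extension lies in $W^{m,2}_{loc}(\R^{n+1})$, and Lemma~\ref{lem:uc} gives $\nabla^mu=0$.

Suppose that $r<2$. Then $1<p^\sharp<q$. Moreover $1/(p^\sharp)'=1/p-1/n<1/r$. So we may choose $\sigma$ with
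\[\max(r,\sigma_0)<\sigma<\min(2,(p^\sharp)').\]
By \eqref{embed},
\[\|(\nabla^mu)^\flat\|_{L^\sigma(\R^n\times(s,2s))}\le C_u\,s^{(n+1)/\sigma-n/p}.\]
Thus the function $t\mapsto\|(\nabla^mu)^\flat(\cdot,t)\|_{L^\sigma}$ lies in $L^\sigma(1,\infty)$, because $\sigma>r$. It lies in $L^1(0,1)$, because $n/p-n/\sigma<1$. Let $v$ be the convolution of $u$, in the variable $t$, with a function in $C_0^\infty(\R)$. Then $Lv=0$, and $\nabla^mv\in L^\sigma(\R^{n+1})$ by Young's inequality. By \eqref{liouville}, $\nabla^mv=0$. Hence $\nabla^mu=0$, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Sharpness}\label{sec:sharp}

In this section $N=1$ and $\psi$ is positively homogeneous of degree $1$. The coefficients $A=A^*$ are bounded, $t$-independent, positively homogeneous of degree $0$, and coercive on $\dot W^{m,2}(\R^{n+1})$.

Let $a\in\C\setminus\mathbb Z$. A \emph{singular solution of degree $a$} is a nonzero function $v$ in $\Omega$, positively homogeneous of degree $a$ and of class $W^{m,2}$ on $\Omega\cap\{1<|X|<2\}$, such that $\fa(v,\varphi)=0$ for all $\varphi\in C_0^\infty(\R^{n+1}\setminus\{0\})$.

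\subsection{Singular solutions}

\begin{lem}\label{lem:obstruction}
Let $\frac n{n+1}<p<\infty$, and let $v$ be a singular solution with $\re a=m-n/p^\sharp$. If $p<\frac{2n}{n+1}$, suppose also that the derivatives of $v$ of order at most $m$ are bounded near each point of $\partial\Omega\setminus\{0\}$. Then for some $g\in\DD$, the problem \eqref{neumann} has no solution with $\NT(\nabla^mu)\in L^p$.
\end{lem}

\begin{proof}
Let $r=p(n+1)/n$. Choose a real $\chi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and let $\chi_s=\chi(\cdot/s)$. For smooth $\varphi$, put
\[I_s(\varphi)=\int_\Omega\langle A\nabla^m\varphi,[\nabla^m,\chi_s]v\rangle-\langle A[\nabla^m,\chi_s]\varphi,\nabla^mv\rangle .\]
The integrand is supported where $s\le|X|\le2s$. Let $\eta=\chi_s-\chi_\delta$, where $0<\delta<s$. Then $\eta v\in Z^{r'}$. Since $\fa(\eta\varphi,v)=0$, we have
\[\fa(\varphi,\eta v)=I_s(\varphi)-I_\delta(\varphi),\qquad I_s(\varphi)=s^{\bar a-2m+n+1}I_1(\varphi(s\,\cdot)).\]
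If $\varphi$ is a homogeneous polynomial of degree less than $m$, the first identity shows that $I_s(\varphi)$ is independent of $s$. Since $a\notin\mathbb Z$, the second then shows that it is zero.

We may therefore use the Poincar\'e inequality on the annulus. We use it in $L^2$ if $r\ge2$. If $r<2$, we use it in $L^1$ near $\partial\Omega$ and in $L^2$ away from $\partial\Omega$. In either case $|I_1(\varphi)|\le C_v\|\varphi\|_{Z^r}$. By scaling and the value of $\re a$, the same bound holds for every $I_s$.

For $\varphi\in C_0^\infty$, we have $I_s(\varphi)=0$ for large $s$, and $I_\delta(\varphi)=O(\delta^{n/p})$. By density, $\fa(u,\eta v)\to0$ as $\delta\to0$ and $s\to\infty$, for every $u\in Z^r$.

Now suppose that $g\in\DD$ is supported away from $0$, and that $u$ solves \eqref{neumann} with $\NT(\nabla^mu)\in L^p$. Then $u\in Z^r$. By density in $Z^{r'}$, we have $\fa(u,\eta v)=\langle g,\Tr v\rangle$ for small $\delta$ and large $s$. Hence $\langle g,\Tr v\rangle=0$.

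If this held for all such $g$, then $\Tr v$ would be constant. By homogeneity, the traces of $\nabla^jv$ would vanish for all $j<m$. The extension of $v$ by zero would then be a solution in $(\R^n\setminus\{0\})\times\R$. Lemma~\ref{lem:uc} would give $\nabla^mv=0$, which is impossible for $a\notin\mathbb Z$.
\end{proof}

We next recall a standard duality for operator pencils; compare \cite{KMR01}. Suppose that $A$ is pointwise elliptic. Let $\Sigma=\Omega\cap\{|X|=1\}$ and $a^\dagger=2m-n-1-\bar a$. For $\phi,\chi\in W^{m,2}(\Sigma)$, extended to be homogeneous of degree $0$, put
\[b_a(\phi,\chi)=\int_\Sigma\bigl\langle A\nabla^m(|X|^a\phi),\nabla^m(|X|^{a^\dagger}\chi)\bigr\rangle .\]
If $\varphi\in C_0^\infty(\R^{n+1}\setminus\{0\})$ and $\chi=\int_0^\infty s^{-a^\dagger}\varphi(s\,\cdot)\,ds/s$ on $\Sigma$, then polar coordinates give $\fa(|X|^a\phi,\varphi)=b_a(\phi,\chi)$. Such $\chi$ are dense. So for $a\notin\mathbb Z$ and $\phi\neq0$, the function $|X|^a\phi$ is a singular solution exactly when $b_a(\phi,\cdot)=0$.

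The form $b_a$ is a polynomial in $a$ and a compact perturbation of a coercive form. It therefore defines a Fredholm operator of index zero. Its adjoint is $b_{a^\dagger}$. Thus a singular solution of degree $a$ yields one of degree $a^\dagger$.

If $\re a=m-n/q$, then $\re a^\dagger=m-n/q^\sharp$. So for $q$ near $2$, a singular solution with $\re a=m-n/q$ that is smooth near $\partial\Omega\setminus\{0\}$ rules out \emph{both} exponents $q^\sharp$ and $q$, by Lemma~\ref{lem:obstruction}. It remains to construct such solutions.

\subsection{Proof of Theorem~\ref{thm:sharp} for $n\ge2$}

The construction is in the tradition of De Giorgi \cite{DG68}, Maz'ya \cite{Maz68} and Frehse \cite{Fre08}. Let $\Omega=\R^{n+1}_+$. Choose $q>2$ close to $2$, so that $a=m-n/q$ is not an integer.

We will find a function $v(x)$ and a symmetric $m$-tensor field $F(x)$ on $\R^n$, smooth away from $0$ and homogeneous of degrees $a$ and $a-m$, such that
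\begin{equation}\label{pair}
\Div_mF=0,\qquad\langle\nabla^mv,F\rangle>0\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
Suppose that this has been done. Regard $F$ and $E=\nabla^mv$ as elements of $\Sym^m$, and define
\[A(x)G=G-\frac{\langle G,E\rangle}{|E|^2}E+\frac{\langle G,F\rangle}{\langle E,F\rangle}F .\]
Then $A(x)$ is self-adjoint and positive definite, and $AE=F$. Since $A$ is homogeneous of degree $0$ and continuous away from $0$, it is bounded and pointwise elliptic.

Since $a-m>-n/2$, both $E$ and $F$ are locally square integrable in $\R^n$. The distribution $\Div_mF$ is supported at the origin and homogeneous of noninteger degree, so it vanishes. Hence $\fa(v,\varphi)=\int_0^\infty\langle F,\nabla_x^m\varphi(\cdot,t)\rangle_{\R^n}\,dt=0$ for all test functions $\varphi$. So $v$ is a singular solution, and it is smooth away from the $t$-axis. The theorem follows with $p_-=q^\sharp$ and $p_+=q$.

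\emph{Suppose that $m\ge2$.} Let $v=|x|^a$ and $a^*=2m-n-a$. Then $a^*\ne a$, and $a^*$ is not an integer. The term of degree $m$ in the Taylor expansion of $|e_1+y|^a$ is
\[\binom{a/2}m(2y_1)^m+(m-1)\binom{a/2}{m-1}(2y_1)^{m-2}|y|^2+\cdots .\]
Since $n\ge2$, the polynomials $y_1^{m-2j}|y|^{2j}$ are linearly independent. The ratio of the two displayed binomial coefficients is $(a/2-m+1)/m$, which determines $a$. So $\nabla^m|x|^a$ and $\nabla^m|x|^{a^*}$ are nowhere parallel.

Let $F(x)$ be the component of $\nabla^m|x|^a$ orthogonal to $\nabla^m|x|^{a^*}$. Then $F$ is real and $\langle\nabla^mv,F\rangle=|F|^2>0$. By rotation invariance, $\Div_mF=c|x|^{a-2m}$ away from $0$. Test this identity against $\beta(T^{-1}\log|x|)|x|^{a^*}$, where $\beta\in C_0^\infty(\R)$ and $\int\beta=1$. The right side gives a nonzero multiple of $cT$. The left side stays bounded as $T\to\infty$, because $F$ is orthogonal to $\nabla^m|x|^{a^*}$. Hence $c=0$, and \eqref{pair} holds.

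\emph{Suppose that $m=1$.} Let $z=x_1+ix_2$ and $x^\perp=(-x_2,x_1,0,\dots,0)$. Put
\[v=z|x|^{a-1},\qquad F=|x|^{a-1}(e_1+ie_2)+z|x|^{a-3}(c_1x+ic_2x^\perp),\]
where $c_1=\frac{2-2a}{2a+n-2}$ and $c_2=a-1+c_1(a+n-2)$. Note that $2a+n-2>0$. Then
\[\Div F=\bigl(a-1+c_1(a+n-2)-c_2\bigr)z|x|^{a-3}=0 .\]
On the unit sphere, $\langle\nabla v,F\rangle=2+(a-1+c_1a+c_2)|z|^2=2$. So \eqref{pair} holds. \qed

\subsection{Proof of Theorem~\ref{thm:sharp} for $n=1$}

Let $A$ be the identity, and let $\Omega$ be the sector of opening $\omega<2\pi$ bisected by the positive $t$-axis. By rotation invariance, $b_a=b_{a,\omega}$ is a form with constant coefficients in the angle $\theta$, defined on $W^{m,2}(0,\omega)$. It also makes sense for $\omega=2\pi$.

The kernel of $b_{a,\omega}$ consists of the solutions of $\Delta^m(|X|^a\phi(\theta))=0$ that satisfy the same $m$ natural boundary conditions at $\theta=0$ and at $\theta=\omega$. For $a\notin\mathbb Z$, the solutions of this ordinary differential equation are spanned by the $2m$ functions $e^{\pm i(a-2j)\theta}$, $0\le j<m$. For $a_0=m-\frac12$, all of them satisfy $\phi(\theta+2\pi)=-\phi(\theta)$. So when $\omega=2\pi$, the two sets of boundary conditions coincide, and $b_{a_0,2\pi}$ has a nontrivial kernel.

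On the other hand, if $a=m-1+i$, then $a^\dagger=a$ and $b_{a,2\pi}(\phi,\phi)>0$ for $\phi\ne0$. By the analytic Fredholm theorem, $b_{a,2\pi}$ is invertible on all small circles centered at $a_0$.

Fix such a circle, and rescale $\theta$ so that $b_{a,\omega}$ acts on a fixed space and depends continuously on $\omega$. For $\omega$ near $2\pi$, the inverses are uniformly bounded on the circle. Suppose that $b_{a,\omega}$ were invertible throughout the enclosed disk for a sequence $\omega\to2\pi$. By the maximum principle the inverses at $a_0$ would be uniformly bounded, and so $b_{a_0,2\pi}$ would be invertible. This is false.

Thus there are sectors with $\omega<2\pi$ that carry singular solutions of degree $a$ arbitrarily close to $m-\frac12$. These solutions are smooth up to $\partial\Omega\setminus\{0\}$. Define $q$ by $\re a=m-1/q$. Then $q$ is close to $2$, $q^\sharp$ is close to $2/3$, and existence fails for both. By Theorem~\ref{thm:main}, neither lies in $[2/3,2]$. \qed

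\begin{rmk}
The inequality \eqref{garding} cannot be replaced by coercivity of $\fa$ on $\dot W^{m,2}(\Omega)$, even for $p=2$. Let $n=1$, $m=2$, and consider the biharmonic form with Poisson ratio $\nu$ (compare \cite{Ver05}):
\[\fa(u,u)=\int_\Omega\nu|\Delta u|^2+(1-\nu)|\nabla^2u|^2 .\]
For $\nu=-1$ the integrand is $2|E|^2$, where $E$ is the trace free part of $\nabla^2u$. Since $\nabla\Delta u=2\Div E$, Ne\v{c}as's inequality $\|f\|_{L^2}\le C\|\nabla f\|_{\dot W^{-1,2}}$ shows that this form is coercive in a half plane. A sector of opening $\omega\in(\pi,2\pi)$ is a union of two half planes, so the form is coercive there, uniformly in $\omega$. The same is then true for some $\nu\in(-3,-1)$.

In the sector $|\theta|<\omega/2$, the function $v=|X|^{1/2}\phi(\theta)$ is biharmonic if $\phi=c_1\sin(\theta/2)+c_2\sin(3\theta/2)$. The natural boundary conditions are
\[4\phi''+(2-\nu)\phi=0,\qquad4\phi'''+(4-3\nu)\phi'=0\qquad\text{at }\theta=\pm\omega/2 .\]
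They have a nonzero solution $(c_1,c_2)$ if $\cos(\omega/2)=-(3+\nu)/(1-\nu)$, and this holds for some $\omega\in(\pi,2\pi)$. Since $\frac12=m-n/2^\sharp$, Lemma~\ref{lem:obstruction} shows that the $L^2$ Neumann problem is not solvable in that sector.
\end{rmk}

\end{document}
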